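\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mrk}{\operatorname{mrk}}
\newcommand{\hg}{\operatorname{hg}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\trw}{\operatorname{trw}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\X}{\widetilde{X}}

\title{Generators and bridges for alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
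The rank of a link group is at most the Heegaard genus of the exterior, and the meridional rank is at most the bridge number. Long-standing questions ask how far these inequalities are from equalities. We prove linear bounds in the reverse direction for alternating links. The rank of every prime alternating link is at least a universal constant times the tree-width of a twist-reduced alternating diagram. If that diagram has no bigons, then rank, meridional rank, Heegaard genus and bridge number agree up to a universal factor, and a percolation process on the diagram determines them up to such a factor. The proof takes place in the square complex dual to the checkerboard decomposition.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

An alternating diagram displays much of the topology of its link. Menasco showed that it displays whether the link is split, prime or hyperbolic~\cite{Menasco}. His standard position for surfaces was later used to count essential surfaces~\cite{HTT}. Purcell and Tsvietkova extended both the technique and the counts to links in general 3-manifolds~\cite{PT1,PT2}, using the chunk decomposition of Howie and Purcell~\cite{HP}; see~\cite{LT} for counts in all hyperbolic 3-manifolds. These arguments all begin with an embedded surface.

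In this paper we show that the diagram also controls generating sets of the link group. A generating set provides no surface to put in standard position. Instead we move its subgroups into position with respect to the checkerboard decomposition, at a total cost that is linear in the number of generators.

\subsection{Rank, Heegaard genus and bridge number}
For a link $L\subset S^3$, let $\rk(L)$ be the least number of generators of $\pi_1(S^3-L)$, and let $\mrk(L)$ be the least number of meridians that generate it. Let $\hg(L)$ be the Heegaard genus of the exterior and $\br(L)$ the bridge number. Then
\[ \rk(L)\le\hg(L)\le\br(L) \qquad\text{and}\qquad \rk(L)\le\mrk(L)\le\br(L). \]
Cappell and Shaneson asked whether $\mrk(L)=\br(L)$~\cite[Problem~1.11]{Kirby}. The comparison of rank with Heegaard genus goes back to Waldhausen. In both problems the difficulty is to bound the number of generators from below.

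Write $\trw(D)$ for the tree-width of the 4-valent graph of a diagram $D$, and $\tau(D)$ for the number of twist regions of $D$ that have more than one crossing. Every prime alternating link has a twist-reduced alternating diagram; definitions are in Section~\ref{Sec:Diagrams}.

\begin{theorem}\label{Thm:Main}
There is a universal constant $C$ such that every link $L$ with a connected, reduced, prime, twist-reduced alternating diagram $D$ satisfies
\[ \trw(D)\le C\,\rk(L) \qquad\text{and}\qquad \br(L)\le C\,\big(\rk(L)+\tau(D)\big). \]
\end{theorem}

\begin{corollary}\label{Cor:Main}
If in addition $D$ has no bigons, then $\rk(L)$, $\mrk(L)$, $\hg(L)$ and $\br(L)$ all lie between $\rk(L)$ and $C\rk(L)$.
\end{corollary}

The corollary covers the alternating links on all of Conway's basic polyhedra. For these links it answers both questions up to a universal factor. The first inequality of Theorem~\ref{Thm:Main} needs no condition on twist regions. It says, for instance, that an $n\times n$ grid minor in $D$ forces at least $n/C$ generators. Thus the rank of the weaving link $W(p,q)$ is at least a constant times $\min(p,q)$.

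We do not prove that $\mrk=\br$ or that $\rk=\hg$, and we have not been able to remove the term $\tau(D)$. We treat only diagrams on the 2-sphere. The constant $C$ is computable, but we do not compute it.

\subsection{Earlier work}
Rank and Heegaard genus can differ, by Boileau and Zieschang~\cite{BZ84} for Seifert manifolds and by Li~\cite{Li} for hyperbolic ones. Ab\'ert and Nikolov showed that their ratio is unbounded among hyperbolic 3-manifolds if the fixed price conjecture holds~\cite{AN}. Biringer and Souto bound the genus in terms of the rank and a lower bound on injectivity radius~\cite{BS}. Alternating link complements have cusps and arbitrarily short geodesics, so that theorem does not apply to them.

The equality $\mrk=\br$ is known for torus links~\cite{RZ}, Montesinos links~\cite{BZ85}, and families with large Coxeter quotients~\cite{BBK,BBKM}. Those quotients come from twist regions with several crossings, so Corollary~\ref{Cor:Main} concerns a complementary class. Lackenby classified alternating knots of Heegaard genus two~\cite{Lac05}. De Mesmay, Purcell, Schleimer and Sedgwick related the tree-width of diagrams to splitting surfaces~\cite{dMPSS}. We know of no earlier lower bound on rank in terms of tree-width.

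\subsection{Seeds, sheets and necks}
We let a set of regions of $D$ grow by two local moves, and define $s(D)$ to be the least size of a set that grows to fill the diagram. Our central result, Theorem~\ref{Thm:Seeds}, is that $s(D)\le C\rk(L)$. A set that has stopped growing determines an undistorted subcomplex of the universal cover, which we call a sheet. An induction on rank then shows that every finitely generated subgroup preserves a sheet grown from few regions, unless the subgroup has long thin necks. The link group itself has no necks.

Several ingredients have precedents. Shortening a generating set until two of its pieces come close is the method of Weidmann~\cite{Weidmann}, Kapovich and Weidmann~\cite{KW}, and Souto~\cite{Souto}. The constants in~\cite{KW} depend on the rank, and the argument with necks is what makes our bound linear. Measuring distance by chains of separated hyperplanes follows Genevois~\cite{Genevois}. Our analysis of flat rectangles parallels that of intersecting normal squares in~\cite{Lac04} and of $SSSS$ disks in~\cite{PT1}. The monotone quantity in Section~\ref{Sec:Applications} is a version of the perimeter argument in bootstrap percolation; see~\cite{BP}.

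\subsection{Organization}
Section~\ref{Sec:Diagrams} defines the moves, and Section~\ref{Sec:Complex} describes the square complex and its flat rectangles. Sheets are built in Section~\ref{Sec:Sheets}. In Section~\ref{Sec:Far} we define a length that measures how many regions are needed to join two points within a sheet. Section~\ref{Sec:Necks} studies necks, and Section~\ref{Sec:Rank} bounds $s(D)$. We deduce Theorem~\ref{Thm:Main} in Section~\ref{Sec:Applications}.

\section{Alternating diagrams and closed sets of regions}\label{Sec:Diagrams}

A \emph{twist region} is a maximal chain of crossings joined by bigons, possibly a single crossing. A diagram is \emph{twist-reduced} if, whenever two regions are opposite at more than one crossing, those crossings are consecutive in a chain of bigons. This can be arranged by flypes~\cite{Lac04}. Diagrams with at most two twist regions have bounded tree-width and represent two-bridge links, so Theorem~\ref{Thm:Main} is trivial for them.

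\begin{assumption}
Throughout, $D$ is a connected, reduced, prime, twist-reduced alternating diagram of $L$ with at least three twist regions. Its regions are checkerboard colored white and shaded. We write $G=\pi_1(S^3-L)$.
\end{assumption}

Let $D^*$ be the dual graph. Its vertices are the regions, and two regions are \emph{neighbors} if they share an edge of $D$. Our assumptions give the following.
\begin{enumerate}
\item[(D1)] Two regions share at most one edge. So $D^*$ is a simple bipartite planar graph.
\item[(D2)] No two bigons are neighbors, and no chain of bigons closes up.
\end{enumerate}
The regions meeting a twist region are therefore distinct. They are its two \emph{sides}, its two \emph{ends}, and its bigons. For a single crossing, either pair of opposite regions may serve as the sides.

\begin{definition}
We allow two moves on a set $R$ of regions.
\begin{enumerate}
\item[(a)] Add a region that has two neighbors in $R$.
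\item[(b)] Take a twist region whose sides have at least three common neighbors. Suppose that each side and each end has a neighbor in $R$ that meets no crossing of this twist region. Add the sides and the ends.
\end{enumerate}
The set $R$ is \emph{closed} if neither move enlarges it. The \emph{seed number} $s(D)$ is the least size of a set from which the moves produce all regions.
\end{definition}

The hypotheses of the moves persist when $R$ grows. Hence every set $S$ lies in a smallest closed set $\overline S$, which is obtained from $S$ by moves.

An edge of $D$ is an \emph{$R$-edge} if both adjacent regions are in $R$. A crossing is \emph{full} if all four of its regions are in $R$. If $R$ is closed, then a region outside $R$ has at most one neighbor in $R$. Moreover, if a crossing has an $R$-edge but is not full, then its other two regions are outside $R$.

\section{The square complex dual to the chunk decomposition}\label{Sec:Complex}

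\subsection{The Dehn complex}
The checkerboard surfaces cut $S^3-L$ into two chunks, the ideal polyhedra $P^+$ and $P^-$. The dual complex $X$ is the Dehn complex, and $\pi_1X=G$; see~\cite{Weinbaum, Wise}. It has two vertices $P^\pm$, one edge for each region, and one square for each crossing. The sides of a square are the four regions at the crossing, in cyclic order. Its corners correspond to the four edges of $D$ there. Those on the understrand lie at $P^+$, and those on the overstrand lie at $P^-$.

Each edge $e$ of $D$ passes under at one end $c^+(e)$ and over at the other end $c^-(e)$. So the link of either vertex is $D^*$. By (D1), the universal cover $\X$ is a CAT(0) square complex. The group $G$ is torsion-free and acts freely on $\X$.

We label and color the edges of $\X$ by regions, and give each hyperplane the color of the edges it crosses. Hyperplanes of one color are disjoint, so they are the edges of a tree. Call the two trees $\TT_w$ and $\TT_s$. We use the following standard facts; see~\cite{Sageev, Genevois}.
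\begin{itemize}
\item A vertex of $\X$ is determined by its two coordinates in $\TT_w\times\TT_s$. Distance in the 1-skeleton is the sum of the distances in the trees, and the median $\med(x,y,z)$ is computed coordinatewise.
\item Carriers of hyperplanes are convex. A shortest path between two convex sets crosses exactly the hyperplanes that separate them.
\item If two white hyperplanes both cross two shaded ones, then they and the hyperplanes between them span a rectangle of squares.
\end{itemize}

\subsection{Ladders}
A reduced edge path is \emph{straight} if its edges have one color. It is then the only geodesic between its endpoints. It \emph{alternates} if its labels comprise at most two regions. A \emph{ladder} along a straight path is a row of squares, one on each edge of the path. Its \emph{rungs} are the edges transverse to the path.

The rungs at the two ends of an edge labeled $g$ are consecutive neighbors of $g$. Since $D$ is alternating, the rung at $P^-$ is obtained from the rung at $P^+$ by one step around $g$, in a direction depending only on $g$. Given two ladders along a path, call an edge $g$ of the path \emph{narrow} if their two rungs at an endpoint of $g$ are consecutive neighbors of $g$. Otherwise call it \emph{wide}. This does not depend on the endpoint.

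\begin{lemma}\label{Lem:Ladders}
Consider distinct ladders along a straight path.
\begin{enumerate}
\item If, for two ladders, some edge other than the first or last is wide, then the path alternates.
\item If there are three ladders, then the path alternates.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_0,g,g_1$ be consecutive labels, with $g$ wide. Let $a,b$ be the rungs between $g_0$ and $g$, and $a',b'$ the rungs between $g$ and $g_1$. These four regions are distinct, and $a,b$ separate $a',b'$ around $g$. If $g_0\ne g_1$, then the cycles $(g,a,g_0,b)$ and $(g,a',g_1,b')$ of $D^*$ cross exactly once on the sphere, which is impossible. So $g_0=g_1$. By planarity, $a,b$ also separate $a',b'$ around $g_0$. Hence the two adjacent edges are wide as well, and (1) follows by induction.

For (2), if $g$ has at least four neighbors then it is wide for two of the ladders, so $g_0=g_1$. If $g$ has three neighbors, then $g_0$, $g$ and $g_1$ are adjacent to all three. As $D^*$ contains no $K_{3,3}$, again $g_0=g_1$.
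\end{proof}

\subsection{The cusp complex}
Each crossing has two \emph{passes}, an overpass and an underpass. The cusp complex $T$ is the union of tori dual to the tiling of the cusps by truncation faces. It maps to $X$, and has the following cells.
\begin{itemize}
\item Each pass is a vertex. Overpasses map to $P^+$ and underpasses to $P^-$.
\item For each edge $e$ of $D$ and each region $f$ beside it, there is an edge $(e,f)$ mapping to $f$. It joins the overpass at $c^-(e)$ to the underpass at $c^+(e)$.
\item For each pass at a crossing $c$ there is a square mapping to the square $c$. Its sides are the four edges $(e,f)$ with $e$ an edge of that pass.
\end{itemize}
The link in $T$ of a pass at $c$ is the 4-cycle of $D^*$ surrounding $c$. Each square of $X$ has two lifts to $T$.

\subsection{Flat rectangles}
An interior vertex of a rectangle in $\X$ gives a 4-cycle in $D^*$. In the language of~\cite{PT1}, this is the boundary of an $SSSS$ disk.

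\begin{lemma}\label{Lem:Rectangle}
Let $Q=[0,p]\times[0,q]$ be a rectangle in $\X$ with $p,q\ge4$, and let $Q'=[2,p-2]\times[2,q-2]$. Then one of the following holds.
\begin{enumerate}
\item Some horizontal line $[0,p]\times\{j\}$ with $0<j<q$ alternates.
\item We can mark some vertical lines of $Q'$, so that marked lines alternate, and every horizontal segment of $Q'$ that misses them lifts to $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each interior line of $Q$ has a ladder on either side. Consider the edges with both endpoints interior to $Q$. If a horizontal one is wide, then (1) holds by Lemma~\ref{Lem:Ladders}. Suppose not, and mark each vertical line containing a wide one. These lines alternate.

Let $v$ be a vertex of $Q'$ on an unmarked line. Its four edges are narrow. We claim that its 4-cycle $(g,f,g',f')$ surrounds a crossing. The cycle is a curve on the sphere, and in each of the four regions it cuts off a corner. Suppose the corners of two adjacent regions lie on the same side of the curve. Then they are at the same crossing, which meets all four regions, and the claim follows from (D1). This applies in particular if one of the regions is a bigon.

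Otherwise the corners of $g,g'$ lie on one side and those of $f,f'$ on the other. If the corners on one side are at the same crossing, we are again done. If not, $f$ and $f'$ are opposite at two distinct crossings on the first side. Since $D$ is twist-reduced, that side consists of a chain of bigons. So does the other side. Then $D$ has only two twist regions, a contradiction. This proves the claim.

Thus $v$ determines a pass, and a lift to $T$ of the four squares at $v$. Call an edge between two such vertices \emph{smooth} if it lifts to an edge of $T$ joining their passes. Equivalently, its endpoints determine the same lift of an adjacent square. Two consecutive neighbors of a region $g$ meet $g$ at only one crossing unless $g$ is a bigon. So an edge that is not smooth is labeled by a bigon.

A square with all four corners on unmarked lines has an even number of sides that are not smooth. By (D2), two such sides cannot be adjacent. Hence if one horizontal edge between two unmarked lines is not smooth, then all horizontal edges of $Q'$ between these lines are labeled by bigons. Both lines then alternate between the sides of a twist region, and we mark them too. Every horizontal edge between the remaining unmarked lines is smooth, which gives (2).
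\end{proof}

\section{Sheets}\label{Sec:Sheets}

Let $R$ be a nonempty closed set. Let $X_R\subset X$ consist of the edges in $R$ and the squares of full crossings. We glue $T$ to $X_R$ as follows. For each $R$-edge $e$, identify the two edges $(e,f)$ of $T$ with the corresponding edges $f$ of $X_R$. For each full crossing, identify its two squares in $T$ with its square in $X_R$. Let $Z_R$ be the component of the result that contains $X_R$.

We call $P^\pm$ the \emph{base vertices} of $Z_R$. A pass is identified with a base vertex exactly when one of its two edges is an $R$-edge. The complex $Z_R$ maps to $X$. If $R\subset R'$, this map factors through $Z_{R'}$.

If a pass has an $R$-edge and its crossing is not full, call the 4-cycle around that crossing a \emph{finger}. Call its two regions outside $R$ \emph{finger regions}.

\begin{lemma}\label{Lem:Links}
The map $Z_R\to X$ is injective on links. The link of a base vertex is the subgraph of $D^*$ induced by $R$, together with the fingers at that vertex. If two neighboring regions lie in a link of $Z_R$ but the edge between them does not, then the vertex is a base vertex and both are finger regions.
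\end{lemma}

\begin{proof}
The link of a vertex that is not a base vertex is a 4-cycle, which is an induced subgraph. By symmetry it remains to consider $P^+$.

For an $R$-edge $e$, the underpass square at $c^+(e)$ has a corner $e$ at the overpass at $c^-(e)$, and this overpass is a base vertex. The only other corner $e$ in $T$ over $P^+$ lies at the overpass at $c^+(e)$. That is a base vertex only if $c^+(e)$ is full, and then the two corners are identified.

A finger region $x$ has exactly one neighbor $a\in R$. The edge of $D$ between $a$ and $x$ belongs to the finger, and passes under at the finger's crossing. So $x$ determines the finger. All the assertions follow.
\end{proof}

\subsection{Ladders outside $Z_R$}
A \emph{stretch} is a straight path in $Z_R$ that joins base vertices, contains no other base vertex, and is not an edge of $X_R$. It lies in $T$ and follows $L$ through passes at crossings $c_0,\dots,c_j$, along edges $e_1,\dots,e_j$ of $D$. None of these is an $R$-edge, but the preceding edge $e_0$ and the following edge $e_{j+1}$ are.

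Let $g_i,w_i$ be the regions beside $e_i$, named so that the $g_i$ have one color and $g_1,\dots,g_j$ label the stretch. The crossings $c_0$ and $c_j$ are not full. Hence
\begin{equation}\label{Eqn:Stretch}
g_1,\ w_1,\ g_j,\ w_j\notin R, \quad\text{with respective neighbors}\quad w_0,\ g_0,\ w_{j+1},\ g_{j+1}\in R .
\end{equation}
If $j=1$, then $w_0=w_2$ and $g_0=g_2$. By (D1), $g_1$ and $w_1$ are then neighboring bigons, contrary to (D2). So every stretch has $j\ge2$.

Take a straight path in $Z_R$ and a ladder along a lift of its image to $\X$. The ladder is \emph{outside} if none of its squares lifts to $Z_R$ along the path.

\begin{lemma}\label{Lem:Outside}
No outside ladder is infinite. No nonempty finite outside ladder has both its first and last rungs in $Z_R$.
\end{lemma}

\begin{proof}
Along a straight path in $T$ there are two ladders in $T$. So by Lemma~\ref{Lem:Ladders}(2), a path in $T$ that also carries an outside ladder alternates, and the crossings it passes through are joined by bigons. By (D2), such a path is finite.

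Suppose an outside ladder runs along a stretch, with rungs $f_0,\dots,f_j$. Suppose also that
\begin{itemize}
\item[$(*)$] the link in $Z_R$ of the initial vertex contains $f_0$, or contains a neighbor of $f_0$ other than $g_1$.
\end{itemize}
We show that move (b) enlarges $R$, which is a contradiction. The stretch alternates between $g_1$ and $g_2$, and $w_2,\dots,w_{j-1}$ are bigons. The regions $g_1,g_2$ have the three common neighbors $w_1,w_2,f_1$.

First, $g_2\notin R$. For even $j$ this is part of \eqref{Eqn:Stretch}. For odd $j$, both $w_0$ and $w_{j+1}$ are neighbors of $g_1=g_j$, so they are equal. If $g_2\in R$, then likewise $g_0=g_2=g_{j+1}$. Then $w_0,\dots,w_j$ form a closed chain of bigons, contrary to (D2).

Next, no bigon $w_i$ with $1<i<j$ is in $R$. Otherwise it equals $w_0$, the only neighbor of $g_1$ in $R$. But $w_0$ has the neighbor $g_0\in R$, while $w_i$ has only the neighbors $g_1,g_2$.

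So $c_1,\dots,c_{j-1}$ form a twist region with sides $g_1,g_2$ and ends $w_1,w_j$, and none of its regions is in $R$. By \eqref{Eqn:Stretch}, move (b) applies provided that $g_2$ has a neighbor in $R$. For even $j$ it does, again by \eqref{Eqn:Stretch}.

For odd $j$, the neighbors of $g_1$ are $w_0,w_1,\dots,w_j$ in cyclic order, and $f_1$ follows $f_0$ in this order. Since the ladder is outside, $f_0$ is neither $w_0$ nor $w_1$. If $f_0=w_j$, then $f_1=w_0\in R$ is a neighbor of $g_2$. Otherwise $f_0$ is a bigon, which is not in $R$ and has no neighbor in $R$. Every region in the link of a base vertex is in $R$ or has a neighbor in $R$. So $(*)$ puts $g_2$ in that link, and $g_2$ has a neighbor in $R$. Thus no outside ladder along a stretch satisfies $(*)$.

Now let a finite outside ladder have both end rungs in $Z_R$. By Lemma~\ref{Lem:Links}, its path starts and ends at base vertices and begins with a finger region. So it begins with a stretch satisfying $(*)$, which is impossible.

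Finally, consider an infinite outside ladder. By the first paragraph, its path has infinitely many base vertices. It cannot contain two consecutive edges of $X_R$, since the rung between them would be in $R$ and the adjacent squares would lift. So it contains a stretch preceded by another edge. This stretch satisfies $(*)$, which is again impossible.
\end{proof}

\begin{proposition}\label{Prop:Sheets}
Every lift $\widetilde Z_R\to\X$ of the universal cover of $Z_R$ is an isometric embedding of 1-skeleta. If its image contains a bi-infinite straight path, then it contains every ladder along that path.
\end{proposition}

\begin{proof}
Suppose the image of a shortest path in $\widetilde Z_R$ crosses some hyperplane twice. Choose two such crossings with no repeated hyperplane between them. As carriers are convex, the subpath between them runs along a ladder, and the two crossing edges are its end rungs. The ladder is nonempty by Lemma~\ref{Lem:Links}. A maximal run of squares that do not lift would be an outside ladder with both end rungs in $Z_R$. So all the squares lift, and the path can be shortened, a contradiction.

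For the second statement, a maximal run of squares that do not lift is either infinite or has both end rungs in $Z_R$. Lemma~\ref{Lem:Outside} excludes both.
\end{proof}

\subsection{Linked vertices}
We call these embedded copies of $\widetilde Z_R$ the \emph{$R$-sheets}. Each vertex $x$ of $\X$ is a base vertex of exactly one $R$-sheet. Write $x\sim_Ry$ if $x$ and $y$ are base vertices of the same $R$-sheet. This is a $G$-invariant equivalence relation, and it grows with $R$. Say that $x$ and $y$ are \emph{$n$-linked} if $x\sim_{\overline S}y$ for some set $S$ of at most $n$ regions. The following properties are immediate.
\begin{enumerate}
\item[(L1)] If $x,y$ are $n$-linked and $y,z$ are $n'$-linked, then $x,z$ are $(n+n')$-linked.
\item[(L2)] Any vertex of an $R$-sheet becomes a base vertex once we add at most two regions to $R$ and take the closure. For a pass, add the regions beside one of its edges.
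\item[(L3)] Call a path \emph{simple} if it alternates or lifts to $T$. The endpoints of a simple path are 4-linked, by a sheet that contains the path.
\end{enumerate}

\begin{lemma}\label{Lem:All}
If $x\sim_R\gamma x$ for all $\gamma\in G$, then $R$ contains every region.
\end{lemma}

\begin{proof}
The sheet based at $x$ contains every vertex of $\X$ as a base vertex. It is isometrically embedded, so it contains every edge. A region outside $R$ would then give a stretch with $j=1$, and there are none.
\end{proof}

\section{Near and far hyperplanes}\label{Sec:Far}

\begin{definition}
Two distinct hyperplanes of the same color are \emph{near} if some straight path crosses both and lies in an $\overline S$-sheet with $|S|\le8$. Otherwise they are \emph{far}. For a segment $\sigma$ in $\TT_w$ or $\TT_s$, let $\ell(\sigma)$ be the largest number of pairwise far edges in $\sigma$. For vertices $x,y$ of $\X$, let $\ell(x,y)$ be the sum of these numbers over the two coordinate segments.
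\end{definition}

These notions are $G$-invariant. If two hyperplanes are near, so are any two in the segment that they span. It follows that for a concatenation $\sigma\sigma'$,
\[ \ell(\sigma)+\ell(\sigma')-1\le\ell(\sigma\sigma')\le\ell(\sigma)+\ell(\sigma'). \]
By (L3), two hyperplanes are near if they are crossed by a straight path that becomes simple after at most two edges are deleted from each end.

The statements below also hold with the colors exchanged. For white hyperplanes $h,h'$, let $J(h,h')\subset\TT_s$ be the intersection of the projections of their carriers. Its vertices are the shaded coordinates of the straight white paths that cross both. Its edges are the hyperplanes that cross both.

\begin{lemma}\label{Lem:Far}
Let $h,h'$ be far.
\begin{enumerate}
\item The tree $J(h,h')$ has no vertex of valence greater than two, and contains no far pair of edges.
\item No nontrivial element of $G$ preserves both $h$ and $h'$.
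\end{enumerate}
\end{lemma}

\begin{proof}
A vertex of valence at least three gives three ladders along a straight path crossing $h$ and $h'$. The path alternates by Lemma~\ref{Lem:Ladders}, so $h,h'$ would be near. A far pair in $J(h,h')$ spans a rectangle with $h,h'$. In every case of Lemma~\ref{Lem:Rectangle}, some line of $Q'$ is simple. So one of the two pairs would be near. This proves (1).

Suppose $k\ne1$ preserves $h$ and $h'$. Replacing $k$ by $k^2$, we may assume that it fixes the segment of $\TT_w$ that they span. It has no fixed point in $\TT_s$, since its orbits in $\X$ are unbounded. Its axis in $\TT_s$ lies in $J(h,h')$. So $h$ and $h'$ span an infinite strip, which $k$ translates vertically.

Apply Lemma~\ref{Lem:Rectangle} to a rectangle in this strip that is much taller than the period. As $h,h'$ are far, there is a marked vertical line. By periodicity, the whole infinite line alternates. It lies in an $\overline S$-sheet with $|S|\le2$, and by Proposition~\ref{Prop:Sheets} so does the whole strip. Hence $h,h'$ are near, a contradiction.
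\end{proof}

\begin{lemma}\label{Lem:Cost}
There is a universal constant $C_1$ such that any two vertices $x,y$ are $C_1(\ell(x,y)+1)$-linked.
\end{lemma}

\begin{proof}
First suppose that $x,y$ are the ends of a straight path $\alpha$ whose first and last hyperplanes are near or equal. We show that they are linked by a bounded number of regions. Some straight path $\beta$ crosses the same hyperplanes as $\alpha$ and lies in an $\overline S$-sheet with $|S|\le8$. Choose $\beta$ as close to $\alpha$ as possible. Any two vertices of $\beta$ are 12-linked, by (L2).

Let $Q$ be the rectangle between $\alpha$ and $\beta$, with these paths horizontal. We are done if one side of $Q$ has length at most four. Otherwise, by the choice of $\beta$, case (2) of Lemma~\ref{Lem:Rectangle} holds. If no line is marked, travel from $x$ to $y$ along the horizontal side of $Q'$ nearest $\alpha$. Otherwise, follow that side to the first marked line and follow this line to $\beta$. Then follow $\beta$ to the last marked line, return along it, and continue to $y$. Apart from the part in $\beta$, the route consists of a bounded number of simple paths. Now apply (L1) and (L3).

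In general, cut the white segment from $x$ to $y$ greedily into runs whose first and last hyperplanes are near or equal. The first hyperplanes of the runs are pairwise far, so there are at most $\ell(x,y)$ runs. Let $u,u'$ be the ends of a straight path that crosses exactly the first run. The medians $m=\med(x,y,u)$ and $m'=\med(x,y,u')$ have the same shaded coordinate. So there is a geodesic from $x$ to $y$ that follows a shaded straight path to $m$, and then crosses the first run by a white straight path to $m'$. Repeat this from $m'$.

The shaded straight paths so obtained have total $\ell$ at most $\ell(x,y)$. Cut each of them into runs in the same way. We have divided a geodesic into at most $2\ell(x,y)$ paths of the kind already treated.
\end{proof}

The \emph{gap} between two subtrees of a tree is the shortest segment joining them. It has no edges if they meet.

\begin{lemma}\label{Lem:Projection}
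Let $N_1,N_2$ be sheets, and let $\sigma_w,\sigma_s$ be the gaps between their projections to the two trees. There are vertices $y_i\in N_i$ with $\ell(y_1,y_2)\le\ell(\sigma_w)+\ell(\sigma_s)+16$.
\end{lemma}

\begin{proof}
Choose $y_1,y_2$ to minimize $\ell(y_1,y_2)$. By symmetry, it suffices to show that the white hyperplanes that separate $y_1$ from $y_2$ and cross $N_1$ do not include five pairwise far ones. Suppose $h_1,\dots,h_5$ are such, in order from $y_1$.

By Proposition~\ref{Prop:Sheets}, some geodesic of $\X$ starts at $y_1$, lies in $N_1$ and crosses $h_5$. Let $z$ be its vertex just after $h_4$. Replacing $y_1$ by $z$ lowers the white part of $\ell$ by at least three. Consider a shaded hyperplane that separates $z$ from both $y_1$ and $y_2$. Each of $h_4,h_5$ meets both of its sides, so it lies in $J(h_4,h_5)$. By Lemma~\ref{Lem:Far}(1), the shaded part of $\ell$ rises by at most one. This contradicts minimality.
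\end{proof}

\section{Necks of subgroups}\label{Sec:Necks}

Let $K$ be a nontrivial finitely generated subgroup of $G$, and let $\TT$ be either tree. Let $\TT(K)$ be the smallest subtree containing the axis or fixed set of every nontrivial element of $K$. An edge of $\TT(K)$ is \emph{free} if its stabilizer in $K$ is trivial. Let $A(K)\subset\X$ be the subcomplex spanned by the vertices whose coordinates lie in $\TT_w(K)$ and $\TT_s(K)$.

\begin{lemma}\label{Lem:Core}
The following hold.
\begin{enumerate}
\item Let $S$ be a $K$-invariant subtree. Each point of $\TT(K)$ outside $S$ is joined to $S$ by a segment that is fixed by a nontrivial element of $K$. Such a segment has $\ell\le1$. In particular, $S$ contains every free edge.
\item The subcomplex $A(K)$ is convex and projects onto both $\TT_w(K)$ and $\TT_s(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subtree $S$ contains all axes. An element that fixes a point also fixes the segment from that point to $S$. Together with Lemma~\ref{Lem:Far}(2), this gives (1).

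The subcomplex $A(K)$ is an intersection of halfspaces, so it is convex. For $k\ne1$ in $K$ and any vertex $x$, each coordinate of $\med(k^{-1}x,x,kx)$ lies on the axis of $k$ or is fixed by $k^2$. So this median is in $A(K)$. A coordinate of $x$ that already lies on the axis or fixed set of $k$ is unchanged. This gives (2).
\end{proof}

By (1), there are finitely many $K$-orbits of free edges, and each gives a nontrivial free splitting of $K$.

\begin{definition}
A \emph{neck} of $K$ is a segment in $\TT_w(K)$ or $\TT_s(K)$ whose edges are free and lie in distinct orbits, and whose interior vertices have valence two in that subtree. Define
\[ \Phi(K)=\max\sum_n\big(\ell(n)-45\big), \]
where the maximum is over collections of necks $n$, no two of which share an orbit of edges. The empty collection is allowed, so $\Phi(K)\ge0$.
\end{definition}

Suppose $K$ has rank $m\ge2$. We consider two types of \emph{decomposition} of $K$.
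\begin{enumerate}
\item[(I)] $K=\langle K_1,K_2\rangle$, with $K_1,K_2$ nontrivial and of total rank at most $m$. The \emph{pieces} are $K_1$ and $K_2$. The \emph{gaps} are those between $\TT(K_1)$ and $\TT(K_2)$ in the two trees.
\item[(II)] $K=\langle K_1,\gamma\rangle$, with $K_1$ of rank $m-1$. The only piece is $K_1$. The gaps are those between $\TT(K_1)$ and $\gamma\TT(K_1)$.
\end{enumerate}
The \emph{length} of a decomposition is the sum of $\ell$ over its two gaps. Write $A_i=A(K_i)$. Let $t$ be a shortest path from $A_1$ to $A_2$, or to $\gamma A_1$ in type II. By Lemma~\ref{Lem:Core}, the projections of $t$ are the two gaps.

\begin{proposition}\label{Prop:Decompose}
There is a universal constant $C_2$ such that every subgroup $K$ of finite rank at least two has a decomposition with
\begin{equation}\label{Eqn:Decompose}
\sum_i\Phi(K_i)+\operatorname{length}\le\Phi(K)+C_2 .
\end{equation}
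\end{proposition}

The proof is divided into two lemmas. A long gap is a neck of $K$. If all gaps are short, we can trade a long neck of a piece for a short gap.

\subsection{Long gaps}

\begin{lemma}\label{Lem:Long}
Inequality \eqref{Eqn:Decompose} holds for a decomposition of type \textup{I} that has a gap with $\ell\ge2$. If $K$ has no such decomposition, then it holds for a decomposition of type \textup{II} that has a gap with $\ell\ge6$.
\end{lemma}

\begin{proof}
Call a gap as in the statement \emph{long}, and suppose the white gap $\sigma$ is long.

\emph{Step 1: the white tree.} In type I, put $\lambda=\sigma$. In type II, also put $\lambda=\sigma$ if no $K_1$-translate of $\gamma^{-1}\sigma$ ends with the first edge of $\sigma$.

Otherwise, multiply $\gamma$ on the right by an element of $K_1$ so that $\gamma^{-1}\sigma$ itself ends with this edge. This does not change $\sigma$. Let $\eta$ be the longest initial segment of $\sigma$ along which $\gamma^{-1}\sigma$ arrives. The pair $K_1,\langle\gamma\rangle$ is a decomposition of type I, so its gaps have $\ell\le1$.

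Suppose $\eta$ reaches the midpoint of $\sigma$. Then $\gamma$ fixes the midpoint and carries the first half of $\sigma$ to the second. The first half consists of the white gap of $K_1,\langle\gamma\rangle$ and a segment fixed by a power of $\gamma$. So each half has $\ell\le2$, and $\ell(\sigma)\le5$, a contradiction. Hence $\gamma$ is hyperbolic on $\TT_w$, and $\eta$ is the gap between $\TT_w(K_1)$ and its axis. Let $\lambda$ be $\sigma$ with $\eta$ and $\gamma\eta$ removed. In all cases $\ell(\lambda)\ge\ell(\sigma)-2$, and $\lambda$ contains a far pair.

Take copies of the trees $\TT_w(K_i)$, with the translates of $\eta$ attached if $\eta$ was defined. Join them by copies of $\lambda$ according to the Bass--Serre tree of $K_1*K_2$ or $K_1*\mathbb Z$. The result maps to $\TT_w$. A nontrivial element of $K_i$ fixes no edge outside $\TT_w(K_i)$. By this and the choice of $\eta$, the map is locally injective, and hence an embedding.

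So $K$ is the free product. Every nontrivial element is conjugate into a piece or has its axis in the image, so the image is $\TT_w(K)$. Thus $\lambda$ is a neck of $K$. The white necks of the pieces remain necks of $K$, except that at most two must be cut at an endpoint of a translate of $\sigma$. Each cut lowers the sum defining $\Phi$ by at most 45. This proves the white part of \eqref{Eqn:Decompose}.

\emph{Step 2: the shaded tree.} If the shaded gap is long, repeat Step 1. Otherwise it has $\ell\le5$, and it suffices to show that the shaded necks of the pieces survive with bounded loss.

Choose a far pair $h,h'$ in $\lambda$, and put $J=J(h,h')$. Call a vertex of $\TT_s(K_i)$ \emph{bad} if its $K_i$-orbit meets $J$ or contains an endpoint of the shaded gap. In type II, we include the translates of $J$ and of the gap by $\gamma^{-1}$. Call the other vertices \emph{good}.

Let $\widetilde Y$ be the union of the $K$-translates of $t$ and the $A_i$. It is connected. By Step 1, each of these translates, other than $A_i$ and the copies of $t$ attached to it, is separated from $A_i$ by a translate of the pair $h,h'$. We may take that pair in one of the copies of $t$ attached to $A_i$. A geodesic between vertices with the same shaded coordinate is a straight white path. It follows that, among all these translates, only $A_i$ has a vertex over a good vertex $x$ of $\TT_s(K_i)$.

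Hence $x$ has the same incident edges in the projection of $\widetilde Y$ as in $\TT_s(K_i)$. Also, an element of $K$ that takes $x$ to a good vertex of a piece lies in $K_i$, and that piece is $K_i$. Suppose $x$ is interior to a neck of $K_i$. Then its stabilizer in $K$ is trivial, and by Lemma~\ref{Lem:Core}(1) it has valence two in $\TT_s(K)$. So necks of the pieces with good interior vertices are necks of $K$, and distinct orbits of their edges remain distinct.

In collections realizing $\Phi(K_i)$, we may assume that every neck has $\ell>45$. By Lemma~\ref{Lem:Far}(1), $J\cap\TT_s(K_i)$ is a linear tree with no far pair, so it contains no translate of such a neck. If it meets the interior of a translate, one of its two ends lies there. The same holds for $\gamma^{-1}J$. So we obtain necks with good interior vertices by deleting at most six segments or vertices, each with $\ell\le1$. This lowers the sum by at most $6\cdot46$.
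\end{proof}

\subsection{Short gaps}
A \emph{sparse set} for a subgroup $H$ is an $H$-invariant set of free edges of $\TT_w(H)$ and $\TT_s(H)$, in which any two edges of the same color are far. Let $\nu(H)$ be the largest number of orbits in a sparse set.

\begin{lemma}\label{Lem:Short}
Suppose every decomposition of $K$ has length at most $10$. If a decomposition minimizes $\sum_i\nu(K_i)$, then $\Phi(K_i)=0$ for each piece.
\end{lemma}

\begin{proof}
Suppose instead that $K_1$ has a neck with $\ell\ge45$, say a white one. It contains three disjoint necks with $\ell\ge15$. One of them has no interior vertex in the orbit of the white coordinate of a point where $t$ is attached to $A_1$. In this neck choose pairwise far hyperplanes $h_1,\dots,h_{15}$, in order.

\emph{Step 1: a new decomposition.} Let $Y$ be the union of the quotients $A_i/K_i$ and the arc $t$. Then $\pi_1Y$ is $K_1*K_2$ or $K_1*\mathbb Z$. It has rank at most $m$ and maps onto $K$. The part of $A_1$ between $h_1$ and $h_{15}$ is convex and embeds in $A_1/K_1$. Remove it from $Y$, and call the result $Y'$.

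By van Kampen's theorem, either $Y'$ is connected and $\pi_1Y=\pi_1Y'*\mathbb Z$, or $\pi_1Y$ is the free product of the groups of the two components of $Y'$. In the second case each component carries a nontrivial subgroup of $K_1$. Ranks add under free products, by Grushko's theorem. So the images in $K$ of the groups of the components are the pieces $K_j'$ of a new decomposition.

\emph{Step 2: counting.} Take a sparse set realizing $\nu(K_j')$ for each new piece. The corresponding component of $Y'$ lifts to a connected $K'_j$-invariant subset of $\X$. By Lemma~\ref{Lem:Core}(1), for each orbit in the sparse set we can choose an edge of that component dual to it. At most 10 chosen edges lie on $t$. In type I, those in $A_2/K_2$ give a sparse set for $K_2$, so there are at most $\nu(K_2)$ of them.

Lift the remaining chosen edges to $A_1$ in all possible ways, and consider their hyperplanes. Each lifted edge lies in a \emph{chamber}, by which we mean a component of $A_1$ with the translates of the removed part deleted.

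Discard a chosen edge if one of its hyperplanes crosses a $K_1$-translate of $h_2$ or $h_{14}$. Such a hyperplane leaves its chamber through a translate of the far pair $h_1,h_2$, or of the far pair $h_{15},h_{14}$. By Lemma~\ref{Lem:Far}(1) and sparseness, at most one chosen edge is discarded for each of these two pairs. Let $n$ chosen edges be retained.

A retained hyperplane meets only one chamber. The stabilizer of that chamber is contained in the corresponding conjugate of a new piece. Hence retained hyperplanes are free for $K_1$, they form $n$ orbits, and two of the same color in one chamber are far.

Two retained hyperplanes in different chambers lie on opposite sides of translates of $h_2$ and $h_{14}$. If both are white, they are therefore far. If both are shaded, no straight shaded path crosses both, so again they are far. The translates of $h_2,\dots,h_{14}$ are far from one another and from the retained white hyperplanes. Indeed, any segment leaving the neck passes through $h_1$ or $h_{15}$.

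So $\nu(K_1)\ge n+13$. Omitting the term $\nu(K_2)$ in type II, we obtain
\[ \sum_j\nu(K_j')\le n+2+10+\nu(K_2)<\nu(K_1)+\nu(K_2). \]
This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Decompose}]
If Lemma~\ref{Lem:Long} applies to no decomposition, then every decomposition has length at most 10. Lemma~\ref{Lem:Short} then gives one for which the left side of \eqref{Eqn:Decompose} is at most 10.
\end{proof}

\section{Bounding the seed number by the rank}\label{Sec:Rank}

For a subgroup $K$ of $G$, let $s(K)$ be the least size of a set $S$ of regions for which some vertex $x$ satisfies $x\sim_{\overline S}kx$ for all $k\in K$. The $\overline S$-sheet based at $x$ is then $K$-invariant.

\begin{lemma}\label{Lem:Join}
There is a universal constant $C_3$ such that every decomposition of $K$ satisfies
\[ s(K)\le\sum_i s(K_i)+C_3(\operatorname{length}+1). \]
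\end{lemma}

\begin{proof}
Choose sets $S_i$, vertices $x_i$ and sheets $N_i$ realizing $s(K_i)$. In type II, put $x_2=\gamma x_1$ and $N_2=\gamma N_1$. The projections of the sheets are invariant subtrees. By Lemma~\ref{Lem:Core}(1), each gap between them has $\ell$ at most two more than the corresponding gap of the decomposition. Lemma~\ref{Lem:Projection} gives $y_i\in N_i$ with $\ell(y_1,y_2)\le\operatorname{length}+20$.

Let $S$ consist of the sets $S_i$, the regions from Lemma~\ref{Lem:Cost} that link $y_1$ to $y_2$, and at most four regions that make $y_1,y_2$ base vertices as in (L2). Then $x_1\sim_{\overline S}y_1\sim_{\overline S}y_2\sim_{\overline S}x_2$. The elements $k$ with $x_1\sim_{\overline S}kx_1$ form a subgroup. It contains $K_1$, and it contains $K_2$ or $\gamma$.
\end{proof}

\begin{theorem}\label{Thm:Seeds}
There is a universal constant $C_4$ such that $s(D)\le C_4\rk(L)$.
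\end{theorem}

\begin{proof}
Put $b=\max(C_1,C_3)$ and $a=b(C_2+91)$. We prove that every subgroup $K$ of finite rank $m\ge1$ satisfies
\begin{equation}\label{Eqn:Induction}
s(K)\le a(2m-1)+b\,\Phi(K).
\end{equation}

Suppose $K=\langle k\rangle$, and take a vertex $x$ of $A(K)$. In a tree where $k$ is hyperbolic, the segment from $x$ to $kx$ is a neck. In a tree where $k$ is elliptic, the segment is fixed by a nontrivial power of $k$, so it has $\ell\le1$. Hence $\ell(x,kx)\le\Phi(K)+90$, and Lemma~\ref{Lem:Cost} gives \eqref{Eqn:Induction}.

For $m\ge2$, take the decomposition from Proposition~\ref{Prop:Decompose}. Its pieces have ranks $m_i<m$, with $\sum_i(2m_i-1)\le2m-2$. By Lemma~\ref{Lem:Join} and induction,
\begin{align*}
s(K)&\le a(2m-2)+b\Big(\sum_i\Phi(K_i)+\operatorname{length}+1\Big)\\
&\le a(2m-2)+b\big(\Phi(K)+C_2+1\big).
\end{align*}
This gives \eqref{Eqn:Induction}.

The hyperplanes of $X$ are the two Tait graphs of $D$, and each contains a cycle. So every hyperplane of $\X$ has nontrivial stabilizer in $G$, and $\Phi(G)=0$. Thus $s(G)\le2a\rk(L)$. Finally, $s(D)\le s(G)$ by Lemma~\ref{Lem:All}.
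\end{proof}

\section{Tree-width and bridge number}\label{Sec:Applications}

Write $s=s(D)$ and $\tau=\tau(D)$. Starting from the empty set, add $s$ seed regions one at a time, and then apply moves until all regions are present. We use move (b) only when move (a) adds nothing. We add the missing bigons of a twist region consecutively, in order along the chain.

At each stage, let $e(R)$ be the number of $R$-edges and $c(R)$ the number of full crossings. Put
\[ \phi(R)=2|R|-e(R),\qquad \chi(R)=|R|-e(R)+c(R). \]
Adding a region with $d$ neighbors in $R$ changes $\phi$ by $2-d$. So move (a) does not increase $\phi$.

When move (b) is used, none of its four regions is in $R$, since otherwise move (a) would have added all four. Each has exactly one neighbor in $R$. The move therefore adds four regions and eight edges, and leaves $\phi$ unchanged. If the four regions are added in cyclic order, $\phi$ rises by at most one along the way. Thus the regions are ordered so that every initial segment has $\phi\le2s+1$.

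\begin{proposition}\label{Prop:Width}
We have $\trw(D)\le4s+3$.
\end{proposition}

\begin{proof}
Let $R$ be an initial segment with $|R|\ge2$, and let $U$ be a component of $D^*-R$. Contract $U$ to a vertex, and keep one edge from it to each of its $n$ white neighbors in $R$. Together with the subgraph induced by $R$, this gives a simple bipartite planar graph. So $e(R)+n\le2(|R|+1)-4$, and $n\le\phi(R)$. The same holds for shaded neighbors. Hence $U$ has at most $4s+2$ neighbors in $R$, and this is also true when $|R|\le1$.

Eliminate the vertices of $D^*$ in reverse order. When a region is eliminated, its remaining neighbors are those of its component $U$ in the complement of the earlier regions. So $D^*$ has tree-width at most $4s+2$. The tree-widths of a planar graph and its dual differ by at most one~\cite{BMT}.
\end{proof}

For the bridge number we use a theorem of Blair, Kjuchukova, Velazquez and Villanueva~\cite{BKVV}. Paint $k$ strands of a link diagram. Whenever the overstrand and one understrand at a crossing are painted, paint the other understrand. Their theorem says that if all strands become painted, then the bridge number is at most $k$.

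\begin{proposition}\label{Prop:Bridge}
We have $\br(L)\le200(s+\tau)$.
\end{proposition}

\begin{proof}
We keep all $R$-edges painted. The \emph{price} of a step is the number of strands we must paint by hand. It is at most the number of new $R$-edges. If two adjacent edges at a crossing are painted, then all four become painted for free. Put $\psi=2\phi+\chi$, which starts at $0$ and ends at $10$. Call a step \emph{regular} if its price is at most $-8\,\Delta\psi$.

Suppose we add one region, with $d$ neighbors in $R$, and $j$ crossings become full. Then $j\le d$ and $\Delta\psi=5-3d+j$.
\begin{itemize}
\item If $d\ge3$, then $\Delta\psi\le5-2d$ and the price is at most $d$. The step is regular.
\item If $d=2$ and $j=0$, then $\Delta\psi=-1$ and the price is at most $2$. The step is regular.
\item If $d=2$ and $j=1$, then $\Delta\psi=0$ and the price is $0$. The step is regular.
\item If $d=j=2$, then the region is a bigon and both regions beside it in its chain are present. Unless the bigon is a seed, the next region in the chain is a seed or an end. So this occurs at most $s+\tau$ times after the seeds are placed.
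\item If $d\le1$, then the region is a seed.
\end{itemize}

Now consider move (b), whose price is at most $8$. It is applied at most $\tau$ times to twist regions with several crossings. Suppose it is applied to a single crossing, with sides $g,g'$ and ends $w,w'$. Apart from this crossing, only the far endpoints of its four edges can become full. If at most two of them do, then $\Delta\psi\le4-8+3=-1$ and the step is regular.

If at least three become full, we may assume that they lie on the edges $gw'$, $gw$ and $g'w$. Let $a$ and $b$ be the neighbors of $g$ and $w$ in $R$. Then $g$ is a triangle with neighbors $w,w',a$, so the third common neighbor of $g$ and $g'$ is $a$. The crossings at the far ends of $gw$ and $g'w$ both contain the edges $bw$ and $ba$. So $b$ is a bigon, and the move adds the side $w$ of its twist region. This happens at most $2\tau$ times.

Altogether at most $n=2s+4\tau$ steps are not regular. Each of them has price at most $8$ and $\Delta\psi\le5$. So the regular steps lower $\psi$ by at most $5n$ in total, and the total price is at most $8n+40n\le200(s+\tau)$.
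\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:Main}]
Combine Theorem~\ref{Thm:Seeds} with Propositions~\ref{Prop:Width} and~\ref{Prop:Bridge}. If $D$ has no bigons, then $\tau(D)=0$, and
\[ \rk(L)\le\hg(L),\ \mrk(L)\le\br(L)\le200\,s(D)\le200\,C_4\rk(L). \]
So all four invariants agree with the seed number $s(D)$ up to a universal factor.
\end{proof}

\end{document}
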